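\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}

\title{\Large\bf A Short Proof of the Weak Unique Continuation Property\\
for Time-Fractional Diffusion-Advection Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the weak unique continuation theorem of Jiang, Li, Liu
and Yamamoto for time-fractional diffusion-advection equations. We extend the
solution by zero beyond the observation time and take its Laplace transform.
The Phragm\'en-Lindel\"of principle shows that the resolvent of the initial
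value vanishes in the observation region, and a Fourier series of resolvents
reduces the claim to unique continuation for one elliptic equation. The proof
needs no analyticity in time, no spectral decomposition and no parabolic unique
continuation. It allows several fractional orders together with advection, and
the same lines give the uniqueness for the related inverse source problem.

\medskip\noindent{\bf Keywords}\quad fractional diffusion equation, weak unique
continuation, inverse source problem, Phragm\'en-Lindel\"of principle
\end{abstract}

\section{Introduction}

Fix $T>0$ and a bounded connected open set $\Omega\subset\mathbb R^d$ with $C^2$
boundary, and put $Q:=\Omega\times(0,T)$. Given orders
$1>\alpha_1>\cdots>\alpha_m>0$ and weights $q_1,\ldots,q_m>0$, we consider
\begin{equation}\label{eq-ibvp}
\begin{cases}
\sum_{j=1}^m q_j\partial_t^{\alpha_j}u+\mathcal Au+B(x)\cdot\nabla u=F
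  & \mbox{in }Q,\\
u=a & \mbox{in }\Omega\times\{0\},\\
u=0\mbox{ or }\partial_{\mathcal A}u=0 & \mbox{on }\partial\Omega\times(0,T).
\end{cases}
\end{equation}
Here $\partial_t^{\alpha_j}$ is the Caputo derivative, $\mathcal A$ is a
symmetric elliptic operator of second order, and $\partial_{\mathcal A}$ is its
conormal derivative. Precise assumptions are listed in Section \ref{sec-pre}.
For a nonempty open set $\omega\subset\Omega$, Jiang, Li, Liu and Yamamoto
\cite{JLLY} studied the following two questions.

\begin{prob}\label{prob-wuc}
Suppose $F=0$. Must a solution which vanishes in $\omega\times(0,T)$ vanish in
$Q$?
\end{prob}

\begin{prob}\label{prob-isp}
Suppose $a=0$ and $F(x,t)=f(x)\mu(t)$ with $\mu$ known. Do the values of $u$ in
$\omega\times(0,T)$ determine $f$?
\end{prob}

For $m=1$ and $B=0$, Problem \ref{prob-wuc} was settled by Sakamoto and Yamamoto
\cite{SY}. The main theorem of \cite{JLLY} gives a positive answer if either
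$m=1$, or $B=0$ and the zeroth order coefficient is non-negative. Its proof
starts from the analyticity of $u$ in time and an exponential bound, obtained as
in \cite{LY13}. These extend the vanishing of $u$ to $\omega\times(0,\infty)$
and permit a Laplace transform. The first case is then reduced to the parabolic
unique continuation theorem \cite{SS}, and the second is treated by
eigenfunction expansions and elliptic unique continuation. Problem
\ref{prob-isp} is deduced by a fractional Duhamel principle and Gronwall's
inequality.

Later versions of the weak property also start from analyticity in time. Jiang,
Li, Pauron and Yamamoto \cite{JLPY} treat boundary flux data and replace the
parabolic theorem by spectral projections and the completeness of generalized
eigenfunctions. Li, Sun and Zheng \cite{LSZ} treat variable exponents. In
another direction, Lin and Nakamura \cite{LN} dispense with the boundary
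condition by means of Carleman estimates, for smooth coefficients and strong
solutions.

The purpose of this article is to answer both problems by one short argument
which uses no theory of the evolution problem \eqref{eq-ibvp}. If $u$ is simply
set to zero for $t>T$, its Laplace transform at $s$ satisfies the usual elliptic
equation up to an error $O(se^{-Ts})$. The spectral parameter in that equation
is $\sum_jq_js^{\alpha_j}$, which is $o(s)$. As a function of the spectral
parameter, the resolvent of $a$ therefore decays in $\omega$ faster than every
exponential. Being bounded and holomorphic in a half-plane, it vanishes in
$\omega$. A Fourier series of these resolvents solves a homogeneous elliptic
equation in a cylinder over $\Omega$, and this forces $a=0$.

Apart from textbook analysis, the only result we quote is the classical unique
continuation theorem for elliptic equations, which \cite{JLLY} also uses. Some
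such input is unavoidable: for $m=1$ and a solution with separated variables,
the theorem itself says that no eigenfunction vanishes in $\omega$.

The individual devices have precedents. The passage to the resolvent with
parameter $\sum_jq_js^{\alpha_j}$ is taken from \cite{JLLY}. Laplace transforms
over a finite interval underlie Lyubich's uniqueness theorem for abstract Cauchy
problems (\cite{Ly}; see \cite[\S4.1]{P}). The closest precedents for our
complex-analytic step are Li and Yamamoto \cite{LY19} and Li, Liu and Yamamoto
\cite{LLY}, who apply the Phragm\'en-Lindel\"of principle to lateral Cauchy
problems in one space dimension; \cite{LLY} also exploits the exponentially
small tail of a Laplace transform. Reducing parabolic unique continuation to the
elliptic one, in particular by adding a variable, is an old idea; see It\^o and
Yamabe \cite{IY}, Landis and Oleinik \cite{LO} and Lin \cite{Lin}. What we
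contribute is their combination into the proof below.

Section \ref{sec-pre} fixes the notion of solution and states the theorems.
Section \ref{sec-proof} contains their complete proofs, and Section
\ref{sec-rem} comments on the scope of the method.

\section{Preliminaries and Main Results}\label{sec-pre}

The assumptions on the coefficients are those of \cite{JLLY}. We have
\[
\mathcal Av=-\sum_{i,j=1}^d\partial_j(a_{ij}\partial_iv)+cv,
\]
where $a_{ij}=a_{ji}\in C^1(\overline\Omega)$, $c\in L^\infty(\Omega)$ and
$B\in(L^\infty(\Omega))^d$ are real, and
$\sum_{i,j}a_{ij}(x)\xi_i\xi_j\ge\kappa|\xi|^2$ for all $x\in\overline\Omega$,
$\xi\in\mathbb R^d$ and some $\kappa>0$.

Function spaces are complex, and $(\,\cdot\,,\,\cdot\,)$ and $\|\cdot\|$ refer
to $L^2(\Omega)$. Let $V=H_0^1(\Omega)$ for the Dirichlet condition and
$V=H^1(\Omega)$ for the Neumann condition. With $V'$ the antidual of $V$, we
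have $V\subset L^2(\Omega)\subset V'$. The weak form of
$\mathcal A+B\cdot\nabla$ is the bounded operator $L:V\to V'$ given by
\[
\langle Lv,\varphi\rangle:=\sum_{i,j=1}^d(a_{ij}\partial_iv,\partial_j\varphi)
+(B\cdot\nabla v+cv,\varphi).
\]
For $\lambda_0:=1+\|c\|_\infty+\|B\|_\infty^2/(2\kappa)$, the Cauchy-Schwarz
inequality gives
\begin{equation}\label{eq-coer}
\Re\langle(L+\lambda_0+z)v,v\rangle
\ge\frac\kappa2\|\nabla v\|^2+(1+\Re z)\|v\|^2,
\quad v\in V,\ z\in\mathbb C.
\end{equation}
By the Lax-Milgram theorem, the resolvent
\[
R(z):=(L+\lambda_0+z)^{-1}:V'\to V
\]
exists for $\Re z>-1$ and is uniformly bounded for $\Re z\ge0$. It is
holomorphic in $z$ by the Neumann series.

We write $(g*v)(t):=\int_0^tg(t-\tau)v(\tau)\,d\tau$ and
$\widehat v(s):=\int_0^\infty e^{-st}v(t)\,dt$, and set
\[
k(t):=\sum_{j=1}^m\frac{q_jt^{-\alpha_j}}{\Gamma(1-\alpha_j)},\qquad
h(s):=s\,\widehat k(s)=\sum_{j=1}^mq_js^{\alpha_j}.
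\]
The continuous function $h$ satisfies
\begin{equation}\label{eq-h}
h(s)\to+\infty,\qquad h(s)/s\to0\qquad(s\to+\infty).
\end{equation}
Since $\sum_jq_j\partial_t^{\alpha_j}u=k*\partial_tu$, one integration of
\eqref{eq-ibvp} in time leads to the following definition.

\begin{defi}[Weak solution]\label{def-weak}
Let $a\in L^2(\Omega)$ and $F\in L^1(0,T;L^2(\Omega))$. A solution to
\eqref{eq-ibvp} is a function $u\in L^1(0,T;V)$ such that
\begin{equation}\label{eq-weak}
k*(u-a)+1*Lu=1*F\quad\mbox{in }V'\mbox{ for almost every }t\in(0,T).
\end{equation}
\end{defi}

\begin{rem}
This class contains the solutions considered in \cite{JLLY}. For $F=0$, those
take values in $V$ with norm $O(t^{-\theta})$ for some $\theta<1$. For $a=0$,
they belong to $L^2(0,T;V)$. In both cases integrating the equation gives
\eqref{eq-weak}. This remark serves only to compare the statements. We shall not
use any existence, uniqueness or regularity theorem for \eqref{eq-ibvp}.
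\end{rem}

Our answers to Problems \ref{prob-wuc} and \ref{prob-isp} are as follows. In
both, $\omega\subset\Omega$ is any nonempty open set.

\begin{thm}\label{thm-wuc}
Let $u$ be a solution to \eqref{eq-ibvp} with $a\in L^2(\Omega)$ and $F=0$. If
$u=0$ in $\omega\times(0,T)$, then $a=0$ in $\Omega$ and $u=0$ in $Q$.
\end{thm}

\begin{thm}\label{thm-isp}
Let $u$ be a solution to \eqref{eq-ibvp} with $a=0$ and $F(x,t)=f(x)\mu(t)$,
where $f\in L^2(\Omega)$, $\mu\in C[0,T]$ and $\mu(0)\ne0$. If $u=0$ in
$\omega\times(0,T)$, then $f=0$ in $\Omega$ and $u=0$ in $Q$.
\end{thm}

These contain Theorems 2.5 and 2.6 of \cite{JLLY}. There is no restriction on
$m$, on $B$ or on the sign of $c$, and $\mu$ need not be differentiable.

We shall use two classical facts.

\medskip\noindent{\bf (PL) Phragm\'en-Lindel\"of principle} (\cite[\S5.61]{T}).
{\it Let $G$ be continuous on a closed sector of opening $\theta\le\pi$ and
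holomorphic inside, with $|G(z)|\le C\exp(C|z|^\gamma)$ for some
$0\le\gamma<\pi/\theta$. If $|G|\le M$ on the boundary, then $|G|\le M$ on the
sector.}

\medskip\noindent{\bf (UC) Elliptic unique continuation}
(\cite[Theorem 17.2.6]{H}, with the interior regularity \cite[Theorem 8.8]{GT}).
{\it Let $D$ be a bounded connected open set in a Euclidean space. Let
$(g_{ij})$ be a real, symmetric, uniformly positive definite matrix with entries
in $C^1(\overline D)$, and let $b,p$ be real, bounded and measurable. If
$W\in H^1(D)$ is a distributional solution of
\[
-\sum_{i,j}\partial_j(g_{ij}\partial_iW)+b\cdot\nabla W+pW=0\quad\mbox{in }D
\]
and vanishes in a nonempty open subset of $D$, then $W=0$ in $D$.}

\section{Proofs of Theorems \ref{thm-wuc} and \ref{thm-isp}}\label{sec-proof}

We begin with a standard consequence of (PL).

\begin{lem}\label{lem-decay}
Let $g$ be holomorphic near $\{\Re z\ge0\}$ with $|g|\le M$ on this half-plane.
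If $\tau>0$ and $e^{\tau\eta}g(\eta)$ is bounded for real $\eta\ge0$, then
$|g(z)|\le Me^{-\tau\Re z}$ for $\Re z\ge0$.
\end{lem}

\begin{proof}
The function $G(z):=e^{\tau z}g(z)$ satisfies $|G(z)|\le Me^{\tau|z|}$. It is
bounded on the positive real axis, and bounded by $M$ on the imaginary axis. By
(PL) with $\gamma=1$ in the two quadrants, $G$ is bounded in the half-plane. By
(PL) with $\gamma=0$ in the half-plane, $|G|\le M$.
\end{proof}

The second lemma replaces both the parabolic theorem and the spectral
decomposition.

\begin{lem}\label{lem-res}
If $f\in L^2(\Omega)$ and $R(n^2)f=0$ in $\omega$ for every $n\in\mathbb Z$,
then $f=0$.
\end{lem}

\begin{proof}
Put $w_n:=R(n^2)f$. By \eqref{eq-coer},
\[
\frac\kappa2\|\nabla w_n\|^2+(1+n^2)\|w_n\|^2\le\|f\|\,\|w_n\|
\le\frac{\|f\|^2}{1+n^2},
\]
where the second inequality follows from the first. The right-hand side is
summable. By the orthogonality of the exponentials, the series
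\[
W(x,y):=\sum_{n\in\mathbb Z}w_n(x)e^{iny}
\]
thus converges in $H^1(D)$, where $D:=\Omega\times(0,2\pi)$. Applying the
operator term by term in the sense of distributions, we obtain
\[
(-\partial_y^2+\mathcal A+B\cdot\nabla_x+\lambda_0)W
=f(x)\sum_{n\in\mathbb Z}e^{iny}=0\quad\mbox{in }D,
\]
because $\sum_ne^{iny}=2\pi\sum_{\ell\in\mathbb Z}\delta(y-2\pi\ell)$ vanishes
on $(0,2\pi)$. Since $W=0$ in $\omega\times(0,2\pi)$, (UC) gives $W=0$ in $D$.
Hence its Fourier coefficient $w_0$ is zero, and $f=(L+\lambda_0)w_0=0$.
\end{proof}

\begin{proof}[Proof of Theorems $\ref{thm-wuc}$ and $\ref{thm-isp}$]
For Theorem \ref{thm-wuc}, put $\rho:=k$ and $f:=a$. For Theorem \ref{thm-isp},
let $\rho$ be $\mu$ extended by zero to $t>T$. In either case \eqref{eq-weak}
reads
\begin{equation}\label{eq-both}
k*u+1*Lu=(1*\rho)f\quad\mbox{on }(0,T).
\end{equation}
As $s\to+\infty$, the product $s\widehat\rho(s)$ tends to $+\infty$ in the first
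case and to $\mu(0)\ne0$ in the second. Thus
\begin{equation}\label{eq-rho}
1/|\widehat\rho(s)|\le Cs\quad\mbox{for large }s.
\end{equation}
Here and below, $s$ is real and $C$ denotes constants independent of $s$.

\medskip{\bf Step 1. The Laplace transform.} Extend $u$ by zero to $t>T$ and set
\[
r:=k*u+1*Lu-(1*\rho)f\quad\mbox{on }(0,\infty).
\]
Young's convolution inequality gives $e^{-t}r\in L^1(0,\infty;V')$, and $r=0$ on
$(0,T)$ by \eqref{eq-both}. Hence $\|\widehat r(s)\|_{V'}\le Ce^{-Ts}$ for
$s\ge1$. On the other hand, the convolution theorem gives
\[
s\,\widehat r(s)=(L+h(s))\,\widehat u(s)-\widehat\rho(s)f.
\]
For large $s$ we have $h(s)\ge\lambda_0$. Applying the uniformly bounded
operators $R(h(s)-\lambda_0)$, we find
\begin{equation}\label{eq-key}
\big\|\widehat u(s)-\widehat\rho(s)\,R(h(s)-\lambda_0)f\big\|\le Cse^{-Ts}
\quad\mbox{for large }s.
\end{equation}

\medskip{\bf Step 2. $f=0$.} Take $\psi\in L^2(\Omega)$ vanishing outside
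$\omega$. The function $g(z):=(R(z)f,\psi)$ is holomorphic for $\Re z>-1$ and
bounded by some $M$ for $\Re z\ge0$. By hypothesis $(\widehat u(s),\psi)=0$, so
\eqref{eq-rho} and \eqref{eq-key} yield
\[
|g(h(s)-\lambda_0)|\le Cs^2e^{-Ts}\le Ce^{-Ts/2}\quad\mbox{for large }s.
\]
By \eqref{eq-h}, every large $\eta>0$ equals $h(s)-\lambda_0$ for some large
$s$, and $s/\eta\to\infty$ as $\eta\to\infty$. Consequently
$e^{\tau\eta}g(\eta)$ is bounded on $[0,\infty)$ for \emph{every} $\tau>0$.
Lemma \ref{lem-decay} gives $|g(z)|\le Me^{-\tau\Re z}$ with $M$ independent of
$\tau$. Letting $\tau\to\infty$, we get $g(z)=0$ for $\Re z>0$, and by
continuity for $\Re z\ge0$. As $\psi$ was arbitrary, $R(z)f=0$ in $\omega$ for
all these $z$, and Lemma \ref{lem-res} shows that $f=0$.

\medskip{\bf Step 3. $u=0$.} It remains to check that zero data give the zero
solution. Now \eqref{eq-key} says $\|\widehat u(s)\|\le Cse^{-Ts}$. For any
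$\psi\in L^2(\Omega)$, Lemma \ref{lem-decay} therefore applies to
$z\mapsto(\widehat u(z),\psi)$ with every $\tau\in(0,T)$. Letting $\tau\to T$,
we see that the entire function
\[
G(z):=e^{Tz}(\widehat u(z),\psi)=\int_0^Te^{z(T-t)}(u(t),\psi)\,dt
\]
is bounded for $\Re z\ge0$. The integral shows that $G$ is also bounded for
$\Re z\le0$ and tends to $0$ along the negative real axis. By Liouville's
theorem $G=0$. The Fourier transform of $(u(\,\cdot\,),\psi)$ thus vanishes, so
$(u(t),\psi)=0$ for almost every $t$. Letting $\psi$ run through a countable
dense set, we conclude that $u=0$ in $Q$.
\end{proof}

\section{Concluding Remarks}\label{sec-rem}

The fractional derivatives entered the proof only through the integrability of
$e^{-t}k$ and the two limits \eqref{eq-h}. Let $k\in L^1(0,T)$ be any real
kernel with $k(t)\to+\infty$ as $t\to0$. Extend it by zero and put
$h(s):=s\widehat k(s)$. Then $h(s)/s\to0$ by dominated convergence. Moreover, if
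$k\ge N$ on $(0,\varepsilon)$, then
\[
h(s)\ge N(1-e^{-\varepsilon s})-se^{-\varepsilon s}\|k\|_{L^1(0,T)},
\]
so $h(s)\to+\infty$. Theorems \ref{thm-wuc} and \ref{thm-isp} therefore hold,
with the same proof, for solutions to \eqref{eq-weak} with any such kernel. No
smoothness or monotonicity of $k$ is required.

The method does rely on the coefficients being independent of time and on the
homogeneous boundary condition, since both are needed to form $R(z)$. It thus
gives the weak unique continuation property of \cite{JLLY}, and does not replace
the local results of \cite{LLY,LY19,LN}.

\end{document}
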